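# Sinai model with absorbers in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study activated diffusion on $\mathbb Z^d$ in a self-affine Gaussian potential of roughness exponent $H$, with a uniform bias and random absorbers of any density and strength. We prove that the averaged survival probability decays as $\exp[-(c+o(1))(T\ln t)^{2d/(d+2H)}]$, and we compute $c$. We also prove that the averaged diffusion front of the survivors becomes flat on a ball centered at the starting point, and is negligible outside it. The radius is explicit and of order $(T\ln t)^{2/(d+2H)}$. For $d\ge2$ the bias, however strong, changes neither $c$ nor the ball. The decay exponent and the step front found by Le Doussal for dilute perfect absorbers on a line are the case $d=1$, $H=1/2$. The main tool is a sharp isoperimetric inequality, which identifies the most probable valley able to shelter the particle.

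## 1. Introduction and model

A particle diffusing in a one-dimensional Brownian potential covers a distance of order $\ln^2t$ in time $t$ [1]. It sits at the bottom of a valley whose barriers exceed $\Gamma=T\ln t$, and a real space renormalization of these valleys gives many exact results [2]. The slow motion persists in higher dimension when the fluctuations of the potential grow with distance [3, 4, 5].

Texier and Hagendorf [6] found that dilute absorbers on the line turn the averaged return probability into a power law. Le Doussal [7] treated perfect absorbers of small density $\rho$, with a small bias $f$, by renormalization. He obtained a survival probability $t^{-2T\sqrt{\rho+f^2/4}}$ with a logarithmic prefactor, and a diffusion front which is a symmetric step even when $f\neq0$. He asked whether imperfect absorbers act as perfect ones, how general the restoration of symmetry is, and whether these phenomena extend to higher dimension.

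On the line, Grabsch, Texier and Tourigny [8] later derived the exponent of the density of states for all parameters. The survival exponent of lattice walks is known rigorously from Gantert, Popov and Vachkovskaia [9] and Junk [10]. For $d\ge2$, Ref. [9] gives bounds $\exp(-K\ln^dt)$, with unmatched constants, when the transition probabilities are independent from site to site. This excludes a self-affine potential, for which we know of no earlier result with absorbers in $d\geq2$. Here we determine the leading decay and the limiting front in every dimension.

Let $V$ be the continuous centered Gaussian field on $\mathbb R^d$ with covariance
$$K(x,y)=|x|^{2H}+|y|^{2H}-|x-y|^{2H},\qquad 0<H<1. \tag{1}$$
Thus $\overline{(V(x)-V(y))^2}=2|x-y|^{2H}$, and $d=1$, $H=1/2$ is the landscape of [7]. Put $U(x)=V(x)-f\cdot x$ and $\mu(x)=e^{-U(x)/T}$. The walker jumps from $x\in\mathbb Z^d$ to a nearest neighbor $y$ at the Metropolis rate $w(x,y)=\min(1,\mu(y)/\mu(x))$.

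Each site is an absorber with probability $1-e^{-\rho}$, independently of the other sites and of $V$. On an absorber the walker dies at rate $v$, and $v=\infty$ means perfect absorption. An overbar denotes the average over $V$ and the absorbers, and $P_x$ is the law of the walker in a fixed sample. The averaged diffusion front and survival probability are
$$\mathcal P(x,t)=\overline{P_0(\text{alive and at }x\text{ at time }t)},\qquad S(t)=\sum_x\mathcal P(x,t).$$

Let $\omega_d$ be the volume of the unit ball and $de$ the uniform probability on the unit sphere. Set $\tilde\rho=\rho+f^2/4$ in the *marginal case* $d=1$, $H=1/2$, and $\tilde\rho=\rho$ otherwise. Define
$$\kappa=2-\iint|e-e'|^{2H}de\,de', \tag{2}$$
$$R=R(t)=\Big(\frac{H\,\Gamma^2}{d\,\kappa\,\omega_d\,\tilde\rho}\Big)^{1/(d+2H)},\qquad \chi=\Big(1+\frac d{2H}\Big)\omega_d\,\tilde\rho . \tag{3}$$

**Theorem.** *Let $d\ge1$, $0<H<1$, $T>0$, $\rho>0$, $0<v\le\infty$ and $f\in\mathbb R^d$, with $f=0$ if $d=1$ and $H<1/2$. As $t\to\infty$,*
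$$\ln S(t)=-(1+o(1))\,\chi R^d. \tag{4}$$
*Moreover, for every $\epsilon>0$,*
$$\mathcal P(x,t)=(1+o(1))\,\frac{S(t)}{\omega_dR^d}\qquad\text{uniformly for }|x|\le(1-\epsilon)R, \tag{5}$$
$$\sum_{|x|\ge(1+\epsilon)R}\mathcal P(x,t)=o\big(S(t)/R^d\big). \tag{6}$$

For the Brownian landscape $H=1/2$ this gives the following values. The first row agrees with [7].

| $d$ | $\kappa$ | $R$ | $-\ln S(t)$, leading order |
|---|---|---|---|
| 1 | $1$ | $\Gamma/(2\sqrt{\rho+f^2/4})$ | $2\Gamma\sqrt{\rho+f^2/4}$ |
| 2 | $2-4/\pi$ | $[\Gamma^2/(8(\pi-2)\rho)]^{1/3}$ | $\frac{3\pi}4(\pi-2)^{-2/3}\rho^{1/3}\Gamma^{4/3}$ |
| 3 | $2/3$ | $[3\Gamma^2/(16\pi\rho)]^{1/4}$ | $(16\pi\rho/3)^{1/4}\,\Gamma^{3/2}$ |

The proof draws on several known ideas. The competition between a clearing and its decay rate goes back to Lifshitz and to Donsker and Varadhan [11], and appears on the line as the saddle point of [7]. Adler and Samorodnitsky [12] express the cost of a hole in a Gaussian field through energies of measures. Our optimization over shapes uses Schoenberg's representation of $|x|^{2H}$ [13] and a positivity argument in the spirit of Frank and Lieb [14]. The path bound on relaxation rates follows Holley and Stroock [15]. The factorization of the propagator is familiar from metastability theory [16].

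Section 2 finds the optimal valley. Section 3 treats the survival probability, Section 4 the diffusion front, and Section 5 the return probability and density of states. We conclude in Section 6. Appendix A proves an elementary inequality.

## 2. Optimal valley

### 2.1 Large deviations of the landscape

Let $\mathcal E$ be the separable Banach space of continuous functions on $\mathbb R^d$ with $u(0)=0$ and $u(x)=o(|x|^2)$ at infinity, normed by $\sup|u(x)|/(1+|x|^2)$. It contains $V$ almost surely. We write $\|u\|$ for the norm of the reproducing kernel Hilbert space of $K$, taken infinite outside that space.

Let $\nu$ be a signed measure with zero total mass and a finite moment of order $2H$. The Cauchy–Schwarz inequality gives
$$\Big(\int u\,d\nu\Big)^2\le\|u\|^2Q(\nu,\nu),\qquad Q(\nu,\nu')=-\iint|x-y|^{2H}d\nu(x)\,d\nu'(y), \tag{7}$$
with equality only if $u$ is proportional to $\int K(\cdot,y)\,d\nu(y)$.

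The rescaled landscape seen from a site $z$ is
$$u_z(x)=[U(z+Rx)-U(z)]/\Gamma .$$
It has the law of $R^H\Gamma^{-1}V(x)-R\Gamma^{-1}f\cdot x$. Put $\tilde f=\lim Rf/\Gamma$. Under our assumptions $\tilde f=0$ except in the marginal case, because $R\ll\Gamma$ when $d+2H>2$.

We use Schilder's theorem for Gaussian measures on a separable Banach space [17, Theorems 3.4.5 and 3.4.12]. For closed $\mathcal F\subset\mathcal E$ and open $\mathcal O\subset\mathcal E$ it gives
$$\limsup R^{-d}\ln{\rm Prob}(u_z\in\mathcal F)\le-\inf_{\mathcal F}I,\qquad \liminf R^{-d}\ln{\rm Prob}(u_z\in\mathcal O)\ge-\inf_{\mathcal O}I. \tag{8}$$
The rate function has compact sublevel sets, and equals
$$I(u)=\frac{d\,\kappa\,\omega_d\,\tilde\rho}{2H}\,\|u+\tilde f\cdot x\|^2 .$$

### 2.2 An isoperimetric inequality

Let $F(u)$ be the volume of the open star-shaped set
$$\Omega(u)=\{x:\ u<1\text{ on the segment }[0,x]\}.$$
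Our candidate for the optimal valley is the radial function
$$\psi(x)=\frac1\kappa\Big(|x|^{2H}+1-\int|x-e|^{2H}de\Big). \tag{9}$$
It vanishes at $0$, equals $1$ on the unit sphere, and satisfies $\|\psi\|^2=1/\kappa$. We also write $\psi(r)$ for its value at radius $r$.

If $d+2H>2$, then $\psi(r)$ is strictly increasing for all $r$. Indeed, by the divergence theorem $\psi'(r)$ is a positive multiple of
$$\int_{|x|<r}\big(|x|^{2H-2}-|x-e|^{2H-2}\big)dx,$$
which is positive because $|x|^{2H-2}$ is radially decreasing. If $d=1$ and $H\le1/2$, then $\psi$ is strictly increasing on $[0,1]$, since $(1+r)^{2H}+(1-r)^{2H}$ is nonincreasing there.

**Proposition 1.** *If $F(u)=\omega_dr^d<\infty$, then $\|u\|^2\ge1/(\kappa r^{2H})$. Equality holds exactly for $u=\psi(\cdot/r)$.*

*Proof.* We may assume $\|u\|<\infty$. For a unit vector $e$, let $a(e)=\inf\{s>0:u(se)\ge1\}$. Then $r^d=\int a^d\,de$. So for almost every $e$, $a(e)$ is finite and $u(a(e)e)=1$.

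For $a,b>0$ define a signed measure on the line by
$$\alpha_{a,b}=p\,\delta_a+(1-p)\,\delta_{-b}-\delta_0,\qquad p=\begin{cases}1/2,&H<1/2,\\ b/(a+b),&H\ge1/2.\end{cases}$$
Let $\nu_e$ be the image of $\alpha_{a(e),a(-e)}$ under $s\mapsto se$, and note that $\nu_{-e}=\nu_e$. The measure $\nu=\int\nu_e\,de$ satisfies $\int u\,d\nu=1$. By (7), it suffices to show that $Q(\nu,\nu)\le\kappa r^{2H}$.

Two measures of zero mass, placed on lines whose directions have scalar product $c$, have mutual energy
$$Q_c(\alpha,\alpha')=-\iint(s^2+s'^2-2css')^H\,d\alpha(s)\,d\alpha'(s').$$
Write $z^H=k_H\int_0^\infty(1-e^{-\lambda z})\lambda^{-1-H}d\lambda$, with $k_H>0$, and expand $e^{2\lambda css'}$. This gives
$$Q_c(\alpha,\alpha)=k_H\int_0^\infty\frac{d\lambda}{\lambda^{1+H}}\sum_{n\ge0}\frac{(2\lambda c)^n}{n!}\Big(\int s^ne^{-\lambda s^2}d\alpha(s)\Big)^2 .$$
For $0\le c\le1$ the form $Q_c$ is therefore nonnegative, and $2Q_c(\alpha,\alpha')\le Q_c(\alpha,\alpha)+Q_c(\alpha',\alpha')$. In Appendix A we show that, for such $c$,
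$$Q_c(\alpha_{a,b},\alpha_{a,b})\le\Big(\frac{a+b}2\Big)^{2H}Q_c(\alpha_{1,1},\alpha_{1,1}), \tag{10}$$
with strict inequality unless $a=b$.

Since $\nu_{-e'}=\nu_{e'}$, any two lines can be oriented so that $c=e\cdot e'\ge0$. With $\ell(e)=[a(e)+a(-e)]/2$ we obtain
$$Q(\nu_e,\nu_{e'})\le\frac{\ell(e)^{2H}+\ell(e')^{2H}}2\Big(2-\frac{|e-e'|^{2H}+|e+e'|^{2H}}2\Big).$$
The last bracket is $Q_c(\alpha_{1,1},\alpha_{1,1})$, and its average over either direction is $\kappa$. Hence
$$Q(\nu,\nu)\le\kappa\int\ell^{2H}de\le\kappa\Big(\int\ell^d\,de\Big)^{2H/d}\le\kappa r^{2H}. \tag{11}$$
The middle step is Jensen's inequality if $d\ge2$. It is an identity if $d=1$, since $\ell$ is then constant. The last step uses the convexity of $s^d$.

Equality in (10) and (11) forces $a(e)=a(-e)$ and $\ell$ constant, so that $a=r$ almost everywhere. Then $\nu+\delta_0$ is uniform on the sphere of radius $r$, and equality in (7) gives $u=\psi(\cdot/r)$. This function does attain the bound. ∎

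### 2.3 Symmetric and biased landscapes

Adding the cost of removing the absorbers from $\Omega(u)$ leads to the functional $J=I+\rho F$.

**Proposition 2.** *$J$ has a unique minimizer $u^*$, with $J(u^*)=\chi$ and $I(u^*)=\chi-\rho\omega_d$. One has $u^*=\psi$ on the unit ball, and $u^*=\psi$ everywhere if $\tilde f=0$.*

*Proof.* If $\tilde f=0$, then $\tilde\rho=\rho$, and Proposition 1 gives
$$J(u)\ge\rho\,\omega_d\Big(\frac d{2H}\,r^{-2H}+r^d\Big)\ge\chi .$$
Equality holds only for $r=1$ and $u=\psi$.

In the marginal case $I(u)=\tilde\rho\int(u'+\tilde f)^2dx$, with $\tilde\rho\tilde f^2=f^2/4$. Let $\Omega(u)=(-b,a)$. Since $u(a)=u(-b)=1$, the cross term integrates to zero on this interval, and
$$J(u)\ge\tilde\rho\,(a^{-1}+b^{-1})+(\rho+f^2/4)(a+b)\ge4\tilde\rho=\chi .$$
Equality requires $u=|x|=\psi$ on $[-1,1]$ and $u'=-\tilde f$ outside. ∎

### 2.4 Valleys on the lattice

The *valley* $C(y,h)$ is the set of sites joined to $y$ by a nearest neighbor path on which $U<U(y)+h$. Valleys are components of sublevel sets, so any two are nested or disjoint. For a small $\eta>0$ we abbreviate $C_z=C(z,(1-\eta)\Gamma)$. Given $U$, this valley is free of absorbers with probability $e^{-\rho|C_z|}$.

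**Proposition 3.** *Let $\mathcal F\subset\mathcal E$ be closed and $j<\inf_{\mathcal F}J$. For all small enough $\eta$, and then all large $t$,*
$$\overline{e^{-\rho|C_0|}\,\mathbf 1(u_0\in\mathcal F)}\le e^{-jR^d}. \tag{12}$$
*Moreover, $\inf_{\mathcal F}J>\chi$ if $u^*\notin\mathcal F$.*

*Proof.* Given $u$ and $m<F(u)$, choose a compact subset of $\Omega(u)$, star-shaped about $0$, of volume larger than $m$. For some $\eta>0$, all functions close enough to $u$ stay below $1-\eta$ near this set.

This shows that $F$ is lower semicontinuous. So $J$ has compact sublevel sets, which proves the last claim. It also shows that $|C_0|\ge mR^d$ when $u_0$ is close enough to $u$ and $R$ is large, because lattice paths can follow the radial segments within a bounded distance.

Now take $j<j'<\inf_{\mathcal F}J$. For each $u$ in the compact set $\mathcal F\cap\{I\le j'\}$, pick $m<F(u)$ and $i<I(u)$ with $i+\rho m>j'$. Pick a neighborhood of $u$ as above, with $I>i$ on its closure. Finitely many of these neighborhoods cover the compact set.

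By (8), each of them contributes at most $e^{-(j'-o(1))R^d}$ to (12). The rest of $\mathcal F$ is closed and has $I>j'$, so it obeys the same bound. ∎

## 3. Survival probability

We write $B_r=\{x\in\mathbb Z^d:|x|\le r\}$, and set $N=R^{d+1}$ and $\Lambda=B_{2N}$. A quantity is called *negligible* if it is $O(e^{-(\chi+c)R^d})$ for some $c>0$. It is called *tiny* if it is $O(e^{-t^c})$ for some $c>0$.

Since $R$ is a power of $\ln t$, powers of $R$ are $t^{o(1)}$. Tiny quantities are negligible, and remain tiny when multiplied by $e^{O(N^2)}$. By the Gaussian tail bound, the event
$$O=\{|U|\le N^2\text{ on }\Lambda\}$$
fails with negligible probability.

### 3.1 Three estimates

**Crossing.** Fix $U$ and average over the absorbers in a set $D$. The probability that the walker visits and leaves $n$ distinct sites of $D$ alive is at most $e^{-\gamma n}$, where
$$e^{-\gamma}=e^{-\rho}+(1-e^{-\rho})\frac{2d}{2d+v}<1 .$$
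To see this, condition on the sequence of jumps of the walk without killing. The first stay at each site is exponential with rate at most $2d$, and distinct sites are absorbers independently. In particular, the probability of leaving $B_N$ alive is negligible.

**Flux.** For a finite set $D$, let $\Phi(D)$ be the sum of $\min(\mu(y),\mu(y'))$ over the bonds $\langle y,y'\rangle$ of its boundary. Without killing, $\mu$ is reversible, and the $\mu$-weighted number of crossings per unit time is $2\Phi(D)$. Hence
$$\sum_x\mu(x)\,P_x(\text{the boundary of }D\text{ is crossed before time }s)\le2s\,\Phi(D). \tag{13}$$
Note that $\mu(0)=1$. If $u_0\ge b$ near the sphere of radius $r$, then $\Phi(B_{rR})\le t^{-b+o(1)}$.

**Relaxation.** Let $D$ have $n$ sites. Suppose that each valley $C(y,h)$, $y\in D$, contains an absorber or a site outside $D$. Then
$$P_x(\text{alive and in }D\text{ throughout }[0,s])\le\Big(\frac{\mu(D)}{\mu(x)}\Big)^{1/2}\exp\Big(-\frac{s\,e^{-h/T}}{n(n+1/v)}\Big). \tag{14}$$

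To prove this, let $\phi$ vanish outside $D$, and also on the absorbers if $v=\infty$. Its Dirichlet form is
$$\mathcal D(\phi)=\sum_{\langle x,y\rangle}\min(\mu(x),\mu(y))\,[\phi(x)-\phi(y)]^2+v\sum_{x\ {\rm absorber}}\mu(x)\phi(x)^2 .$$
From each $y\in D$, a path of at most $n$ bonds inside $C(y,h)$ leads to an absorber or out of $D$. Along it $\mu\ge\mu(y)e^{-h/T}$. The Cauchy–Schwarz inequality along this path gives
$$\mu(y)\phi(y)^2\le(n+1/v)\,e^{h/T}\,\mathcal D(\phi).$$
Summing over $y$ bounds the lowest decay rate from below. The spectral theorem in $\ell^2(\mu)$ then gives (14).

### 3.2 Lower and upper bounds

For the lower bound, let $\zeta>0$. Consider the open set of functions which exceed $1+\zeta/2$ on a thin closed shell around the unit sphere. If the shell is thin enough, this set contains $u^*+\zeta\psi$.

Suppose that $u_0$ lies in this set and that $B_R$ has no absorber. By (13), the walker leaves $B_R$ before time $t$ with probability at most $t^{-\zeta/2+o(1)}$. So (8) gives
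$$\liminf R^{-d}\ln S(t)\ge-I(u^*+\zeta\psi)-\rho\omega_d ,$$
and the right side tends to $-\chi$ as $\zeta\to0$.

For the upper bound, call $z$ a *refuge* if $C_z$ is free of absorbers and $z$ minimizes $U$ on $C_z$. If some valley $C_y\subset B_N$ is free of absorbers, its lowest site is a refuge.

Hence, when $B_N$ contains no refuge, (14) applies with $D=B_N$ and $h=(1-\eta)\Gamma$. On $O$, the probability of surviving inside $B_N$ is then tiny. The increments of $U$ are stationary, so
$$S(t)\le|B_N|\,\overline{e^{-\rho|C_0|}}+\text{negligible}.$$
Proposition 3, with $\mathcal F=\mathcal E$ and $j\uparrow\chi$, completes the proof of (4).

## 4. Diffusion front

Large deviations alone do not locate the valley. For $d\ge2$, reaching a valley at distance of order $R$ from the starting point can cost far less than the error term in (4). We will compare the different positions of the valley by translation invariance.

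### 4.1 The landscape seen by a survivor

Fix $0<\epsilon<1/4$. We choose the following positive constants, and a set $\mathcal U$, in the order listed.

1. Take $\theta<1/8$ such that $4\theta$ is smaller than both $\psi(\epsilon)$ and $\psi(1-\epsilon/2)-\psi(1-\epsilon)$.
2. Take $\epsilon_1\le\epsilon$ such that $u^*>1-\theta/2$ for $1\le|x|\le1+\epsilon_1$.
3. Take $r_1$ such that $I(u)\le2\chi$ implies $|u|<\theta$ on $|x|\le r_1$. This is possible by compactness. Put $m_0=\frac12\min(\omega_dr_1^d,\epsilon_1)$.
4. Take $\epsilon_2<\epsilon/2$ such that $\omega_d(1-\epsilon_2)^d>\omega_d-m_0/4$.
5. Take $\zeta<\theta/2$ such that $\psi(1-\epsilon_2)<1-2\zeta$ and, if $d\ge2$, $\psi(1+\epsilon_1)>1+2\zeta$.
6. Take an open neighborhood $\mathcal U$ of $u^*$ on whose closure $I>I(u^*)-\rho m_0/4$, and $|u-u^*|<\zeta$ for $|x|\le2$.
7. Using Proposition 3, take $\eta<\zeta$ such that $\overline{e^{-\rho|C_0|}\mathbf 1(u_0\notin\mathcal U)}$ is negligible and $\overline{e^{-\rho|C_0|}}\le e^{-(\chi-\gamma\epsilon/2)R^d}$.

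Let $A$ be the event that $0$ is a refuge, $u_0\in\mathcal U$ and $C_0\subset B_{(1+\epsilon_1)R}$. It depends only on $U$ and on the absorbers in $B'=B_{(1+\epsilon)R}$.

Let $G$ be the event that $A$ and $O$ hold, and that each valley $C(y,\theta\Gamma)$, $y\in\Lambda$, contains $0$ or an absorber.

**Proposition 4.** *The probability that $0$ is a refuge and $G$ fails is negligible.*

*Proof.* By choice 7 we may assume $u_0\in\mathcal U$. Then $C_0\supset B_{(1-\epsilon_2)R}$, by choice 5. Suppose that $m_0R^d$ further sites, chosen as a function of $U$, are also free of absorbers. By (8) and choices 4 and 6, the total cost is at least $(\chi+\rho m_0/2-o(1))R^d$. Such an event is negligible.

For $d\ge2$, the inclusion $C_0\subset B_{(1+\epsilon_1)R}$ follows from choice 5. For $d=1$, its failure provides $m_0R$ further empty sites. So we may assume that $A$ holds.

Now suppose that $C'=C(y,\theta\Gamma)$ contains neither $0$ nor an absorber. We claim that $C'$ is disjoint from $C_0$. Otherwise the two are nested, and $y\in C_0$ because $0\notin C'$. There are two cases.

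- If $|y|\le R$, follow a lattice path from $y$ to $0$ along which $|x|$ decreases. Since $\psi$ is monotone, $U<U(y)+2\zeta\Gamma$ on this path. So $0\in C'$.
- If $R<|y|\le(1+\epsilon_1)R$, choices 2 and 5 give $U(y)+\theta\Gamma>\Gamma$. So $C'\supset C_0$.

Both cases contradict $0\notin C'$, which proves the claim.

By choice 3 and (8), $C'$ contains $y+B_{r_1R}$ except with negligible probability. This again provides $m_0R^d$ further empty sites. A sum over $y\in\Lambda$ ends the proof. ∎

Let $G_z$ be the event $G$ translated to $z$. These events are almost surely disjoint for $z\in B_N$. Indeed, if $G_z$ and $G_{z'}$ both hold, then $C(z',\theta\Gamma)\subset C_{z'}$ has no absorber and must contain $z$. Thus $U(z')\le U(z)$. By symmetry $U(z)=U(z')$, which has probability zero for $z\ne z'$.

By Section 3.2 and Proposition 4, up to a negligible probability a survivor stays in $B_N$ and exactly one $G_z$ with $z\in B_N$ holds. We now move $z$ to the origin. Let $p_t(x,y)$ be the propagator killed by the absorbers and on leaving $\Lambda$. Then
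$$\mathcal P(x,t)=\sum_{x_0\in B_N}\overline{\mathbf 1_G\,p_t(x_0,x_0+x)}+{\rm err}(x), \tag{15}$$
where $\sum_x|{\rm err}(x)|$ is negligible.

### 4.2 Factorization of the propagator

All estimates in this subsection hold uniformly on $G$. Let $\tau$ be the hitting time of $0$, taken infinite if the walker dies or leaves $\Lambda$ first. Set
$$s_0=t^{2\theta},\qquad g(x)=P_x(\tau\le s_0),\qquad q(s)=p_s(0,0).$$
Apply (14) with $D=\Lambda\setminus\{0\}$ and $h=\theta\Gamma$. It shows that the probability of staying alive in $D$ until time $s_0$ is tiny.

The function $q$ is the Laplace transform of a probability measure on $[0,\infty)$. It is therefore nonincreasing, and Jensen's inequality gives $q(t-2s_0)\le q(t)^{1-2s_0/t}$. Treating separately the cases $q(t)\ge e^{-t^{1/4}}$ and $q(t)<e^{-t^{1/4}}$, and using $s_0\le t^{1/4}$, we get
$$q(t)\le q(t-2s_0)\le(1+o(1))\,q(t)+\text{tiny}. \tag{16}$$

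Decompose $p_t(x,y)$ at the first visit to $0$. Then use reversibility, $p_s(0,y)=\mu(y)p_s(y,0)$, and decompose again. This yields
$$p_t(x,y)=\mu(y)\iint_{s,s'\le s_0}P_x(\tau\in ds)\,P_y(\tau\in ds')\,q(t-s-s')+\text{tiny}.$$
By (16),
$$p_t(x,y)=(1+o(1))\,g(x)\,q(t)\,g(y)\mu(y)+\text{tiny}. \tag{17}$$

The final position is close to the bottom of the valley. Indeed, a walker going from $|y|>\epsilon R$ to $0$ crosses the boundary of $B_{\epsilon R}$. By (13) and choices 1 and 5,
$$\sum_{|y|>\epsilon R}g(y)\mu(y)\le t^{2\theta-\psi(\epsilon)+\zeta+o(1)}\le t^{-\theta}. \tag{18}$$

On the other hand, all starting points well inside the valley are equally favorable. Let $|x|\le(1-\epsilon)R$. By (13), the walker leaves $B_{(1-\epsilon/2)R}$ before time $s_0$ with probability at most
$$t^{\,2\theta-\psi(1-\epsilon/2)+\psi(1-\epsilon)+2\zeta+o(1)}\le t^{-\theta}.$$
This ball has no absorber, and staying in it until $s_0$ without hitting $0$ has tiny probability. Thus
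$$g(x)=1-o(1)\qquad\text{uniformly for }|x|\le(1-\epsilon)R. \tag{19}$$

### 4.3 Starting points outside the valley

Put
$$Z=\sum_{|y|\le\epsilon R}\mu(y),\qquad W=\overline{\mathbf 1_G\,Z\,q(t)} .$$
On $A$ one has $1\le Z\le|B_{\epsilon R}|$, because $0$ is the lowest site of $C_0$. We now show that
$$\sum_{|x|>(1+2\epsilon)R}\overline{\mathbf 1_G\,Z\,q(t)\,g(x)}=o(W)+\text{negligible}. \tag{20}$$

To reach $B'$ from $x$, the walker must leave at least $|x|-(1+\epsilon)R$ distinct sites outside $B'$. Given $U$ and the absorbers in $B'$, the crossing estimate therefore bounds the average of $g(x)$ by $e^{-\gamma(|x|-(1+\epsilon)R)}$. The sum of these bounds over $|x|>(1+2\epsilon)R$ is at most a power of $R$ times $e^{-\gamma\epsilon R}$.

For $d=1$ we use $q\le1$, $\mathbf 1_G\le\mathbf 1_A$ and ${\rm Prob}(A)\le e^{-(\chi-\gamma\epsilon/2)R}$, from choice 7. The sum (20) is then negligible.

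For $d\ge2$ we must first remove the dependence of $q(t)$ on the absorbers outside $B'$. Let $\tilde p$ and $\tilde q$ be defined like $p$ and $q$, with killing on leaving $B'$. Decomposing at the first exit gives
$$q(t)-\tilde q(t)=\int_0^tds\sum_{y\in B',\,y'\notin B'}\tilde p_s(0,y)\,w(y,y')\,p_{t-s}(y',0),$$
where $y$ and $y'$ are neighbors. On $G$ we have
$$\tilde p_s(0,y)\le\mu(y)\,p_s(y,0),\qquad p_s(y,0)\le q((s-s_0)_+)+\text{tiny}.$$
The Markov property gives $q(s)q(s')\le q(s+s')$. Therefore
$$q(t)-\tilde q(t)\le t\,\Phi(B')\,[q(t-2s_0)+\text{tiny}].$$
By choice 5, $t\,\Phi(B')\le t^{-\zeta+o(1)}$. With (16), we conclude that $q(t)\le(1+o(1))\tilde q(t)+\text{tiny}$ on $G$.

Up to a factor $1+o(1)$ and a tiny error, we may thus bound $\mathbf 1_GZq(t)$ in (20) by $\mathbf 1_AZ\tilde q(t)$. This weight does not depend on the absorbers outside $B'$, so the crossing bound applies. By Proposition 4 and $\tilde q\le q$, its mean is at most $W$ plus a negligible term. This proves (20).

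### 4.4 The flat front

Insert (17) into (15). By (18), the final positions $|y|>\epsilon R$ contribute in total at most $2|B_N|t^{-\theta}W=o(W)$. For the other final positions, $g(y)=1-o(1)$ by (19). Hence
$$\mathcal P(x,t)=(1+o(1))\,\overline{\mathbf 1_G\,q(t)\sum_{|y|\le\epsilon R}\mu(y)\,g(y-x)\,\mathbf 1(y-x\in B_N)}+{\rm err}(x), \tag{21}$$
where $\sum_x|{\rm err}(x)|$ is $o(W)$ plus a negligible term.

Summing over $x$ gives $S(t)\le2|B_N|W+\text{negligible}$. By the lower bound in (4), every negligible quantity is therefore $o(W)$. We then read off three facts from (21).

- By (19), $\mathcal P(x,t)=(1+o(1))W$ uniformly for $|x|\le(1-2\epsilon)R$.
- Since $g\le1$, $\mathcal P(x,t)\le(1+o(1))W$ uniformly in $x$.
- By (20), the sum of $\mathcal P(x,t)$ over $|x|>(1+3\epsilon)R$ is $o(W)$.

The first fact allows us to replace $W$ by $\mathcal P(0,t)$, which does not depend on $\epsilon$. All limit points of $S(t)/[\omega_dR^d\,\mathcal P(0,t)]$ lie between $(1-2\epsilon)^d$ and $(1+3\epsilon)^d$. As $\epsilon$ is arbitrary, (5) and (6) follow, and the theorem is proved.

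## 5. Average return probability and density of states

Taking $x=0$ in (5) gives
$$\frac{S(t)}{\mathcal P(0,t)}=(1+o(1))\,\omega_dR^d .$$
So the return probability also obeys (4). In the marginal case without bias, the ratio is $T\ln t/\sqrt\rho$, the survival length of [7].

The integrated density of states $\mathcal N(E)$ is the averaged spectral measure of $[0,E]$ at a site, for minus the generator acting on $\ell^2(\mu)$. Its total mass is at most one, and $\mathcal P(0,t)=\int e^{-Et}d\mathcal N(E)$. Consequently, for every $t$,
$$\mathcal P(0,t)-e^{-Et}\le\mathcal N(E)\le e\,\mathcal P(0,1/E).$$
Choose $t=E^{-1}\ln^2E$. Since $2d/(d+2H)<2$, the term $e^{-Et}$ is negligible. We obtain, as $E\to0$,
$$\ln\mathcal N(E)=-(1+o(1))\,\chi\,\Big(\frac{H\,T^2\ln^2E}{d\,\kappa\,\omega_d\,\tilde\rho}\Big)^{d/(d+2H)} . \tag{22}$$
In the marginal case this is the power law of [6, 7, 8]. For $d\ge2$ the density of states vanishes faster than any power of $E$.

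## 6. Conclusion

In the absence of bias, a survivor needs an empty valley of depth $\Gamma$. By Proposition 1 the cheapest such valley is a ball, and a radius $r$ costs
$$\rho\,\omega_dr^d+\frac{\Gamma^2}{2\kappa r^{2H}} .$$
The minimum is at $r=R$. The particle slides safely to the bottom from any point inside the valley, and is absorbed if it starts outside. By translation invariance the bottom is then uniformly distributed within a distance $R$ of the starting point, which explains the flat front.

This answers three questions of [7], at leading order and for the lattice model.

- The step front exists in every dimension, while the power law decay is specific to the marginal case.
- The strength of the absorbers drops out of $R$ and $\chi$, so imperfect absorbers act as perfect ones.
- When $d+2H>2$, the bias tilts the optimal valley by an energy $|f|R\ll\Gamma$ and disappears from the result. On the line with $H=1/2$ it only shifts $\rho$ to $\rho+f^2/4$. In both cases the limiting front is symmetric.

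Without the random potential, by contrast, a large enough bias makes the survivors ballistic [18].

We have not determined the subleading terms of $\ln S(t)$, which [7] gives on the line in the dilute limit. The profile of the front near its edge, and the biased case with $d=1$ and $H<1/2$, are also left open.

## Appendix A. Proof of inequality (10)

By scaling we may take $a+b=1$, and by reflection $a\le b$. Put $m=ab\le1/4$ and $k=2-2c\in[0,2]$. We must show that $Q_c=Q_c(\alpha_{a,b},\alpha_{a,b})$ has a strict maximum at $m=1/4$. Direct evaluation gives
$$Q_c=2\big[pa^{2H}+(1-p)b^{2H}\big]-k^H\big[p^2a^{2H}+(1-p)^2b^{2H}\big]-2p(1-p)(1-km)^H .$$

For $H<1/2$ we have $p=1/2$, so
$$Q_c=(1-k^H/4)(a^{2H}+b^{2H})-\tfrac12(1-km)^H .$$
Both terms are largest at $a=b$, and the first one strictly so, by concavity.

For $H\ge1/2$ we have $p=b$. With $\beta=2H-1\in[0,1)$, we find $Q_c=m\,\Psi(m)$, where
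$$\Psi=(2-k^H)(a^\beta+b^\beta)+k^H(a^{2H}+b^{2H})-2(1-km)^H .$$
The value $\Psi(1/4)$ is positive, because
$$Q_c(\alpha_{1,1},\alpha_{1,1})=2-\tfrac12\big[k^H+(4-k)^H\big]\ge2-2^H>0 .$$
It therefore suffices to show that $\Psi$ is nondecreasing.

Let $\langle\cdot\rangle$ denote the average over $\xi\in[a,b]$, and set $M=\beta\langle\xi^{\beta-1}\rangle$. Since $da/dm=1/(b-a)$,
$$\Psi'(m)=(2-k^H)\,\beta(1-\beta)\langle\xi^{\beta-2}\rangle-2Hk^HM+2Hk(1-km)^{H-1}.$$
Using $\xi\le1$, $1-\beta=2(1-H)$ and $(1-km)^{H-1}\ge1$, we get
$$\Psi'(m)\ge2(1-H)(2-k^H)M+2H(k-k^HM).$$

We have $0\le M\le1$. This is clear if $\beta=0$. If $\beta>0$, the function $\xi^{\beta-1}$ is convex, so its average over $[a,b]$ is at most its average $1/\beta$ over the concentric interval $[0,1]$.

For $1\le k\le2$, both terms in the lower bound on $\Psi'$ are nonnegative. For $k\le1$ we use $2-k^H\ge1$ and $k^H\le Hk+1-H$. These give
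$$k-k^HM\ge M(k-k^H)\ge-(1-H)M,$$
and hence $\Psi'(m)\ge2(1-H)^2M\ge0$. ∎
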